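# Optimal-Time Stabilization of Continua of Hyperbolic PDEs Without Ordering or Non-Resonance Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study boundary control of $\infty+\infty$ continua of linear hyperbolic PDEs and of the large-scale $n+m$ systems that they approximate. Humaloja and Bekiaris-Liberis stabilized such continua exponentially, assuming smooth velocities, a strict ordering of the actuated ones, and a non-resonance condition on the coupling. We remove all three assumptions and obtain extinction in finite time. For measurable velocities bounded above and below, and arbitrary square-integrable couplings, a static integral feedback brings the state to zero at an explicit time $T^*$. For every pair of velocities admitted by the earlier theorem, no smaller time works for all couplings. For noncrossing velocities and a generic boundary coupling, no control of any kind is faster. Applied to approximating $n+m$ systems, the continuum kernels give decay rates that tend to infinity, at least like $\log\min\{n,m\}$ for Lipschitz data. The kernels are obtained by inverting an accretive Wiener–Hopf operator.

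## I. Introduction

### A. Motivation

The cost of computing backstepping kernels for an $n+m$ hyperbolic system grows with $n$ and $m$. It was proposed in [1] to design the kernels once, for a continuum limit, and then sample them. The main result there, [1, Thm. III.1], is exponential stabilization of the continuum. It requires the actuated velocities $\mu(x,\eta)$ to be $C^1$ and strictly decreasing in the label $\eta$, and their mutual coupling $\psi$ to satisfy

$$\max_{x}\iint\Big(\frac{\psi(x,\eta,\zeta)}{\mu(x,\eta)-\mu(x,\zeta)}\Big)^2d\eta\,d\zeta<\infty. \tag{1}$$

Condition (1) forces a continuous $\psi$ to vanish on $\eta=\zeta$. It therefore excludes even the coupling $\psi\equiv1$, in which each component feels the average of the others. We show that these restrictions are unnecessary and strengthen the conclusions, as summarized in Table I.

| | Reference [1] | Present paper |
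|---|---|---|
| Velocities | $C^1$, $\mu$ strictly ordered | measurable, bounded above and below |
| Condition (1) | required | not required |
| Continuum closed loop | exponentially stable | zero from time $T^*$ on |
| $n+m$ system with continuum kernels | exponentially stable for large $n,m$ | decay rate tends to $\infty$, with explicit bounds |

*Table I. Hypotheses and conclusions.*

### B. Literature

Continua with finitely many actuated components are treated in [2]–[4]. The recent papers [5], [6] address other infinite families of transport equations, arising from time-scale separation and from collinear velocity fields. To our knowledge, [1] remains the strongest result for the $\infty+\infty$ class.

For finite $n+m$, finite-time stabilization is due to [7]. The sum of the two slowest transit times was attained in [8] for constant coefficients, and in [9] for $C^1$ velocities that never meet. Identical velocities are handled in [7], [10]. We know of no such theorem for velocities that cross or agree on part of the domain, so our result appears to be new for finite systems too. Open-loop controllability in this time goes back to [11]. For finite systems with a generic boundary matrix, shorter times are possible; see [13] and the survey [14].

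We borrow three ideas. Treating $x$ as the evolution variable is classical [11], [12]. Our low-frequency design is an analogue of obtaining deadbeat control from a linear-quadratic problem in discrete time [15]. The disappearance at high frequency of couplings between distinct velocities is familiar from [16].

### C. Contributions

*a) Conceptual contributions:* We do not seek a Volterra transformation, whose boundary conditions are the source of (1). We instead select, for each initial state, one trajectory that vanishes in finite time. The selection is consistent under time shifts, so it is generated by a static feedback.

*b) Technical contributions:* The selection uses a reference system that behaves like the adjoint of the plant at low frequencies, and like the actuated part of the plant at high frequencies. The transition frequency grows exponentially with $x$. This makes the relevant Wiener–Hopf operator accretive, however large the couplings are. We also prove lower bounds on the settling time, and convergence of the exact $n+m$ kernels with a rate.

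### D. Organization

Section II introduces the systems. Section III states the stabilization theorem and proves optimality of its time. Section IV treats micro-macro control. The kernels are constructed in Section V, examples are given in Section VI, and Section VII discusses what remains open.

### E. Notation

Let $H=L^2(0,1)$ and $\mathcal X=L^2(0,1;H\times H)$, complexified when needed. We identify a kernel in $L^2([0,1]^2)$ with its Hilbert–Schmidt (HS) operator on $H$, and a bounded function of the label with the corresponding multiplication operator. We write $\langle\omega\rangle=(1+\omega^2)^{1/2}$. Constants $C$ may change from line to line.

We use Douglas' lemma [17]. For bounded Hilbert space operators with a common target, the following are equivalent: $\operatorname{ran}S_1\subset\operatorname{ran}S_2$; $S_1=S_2S_3$ for a bounded $S_3$; and $\|S_1^*f\|\le C\|S_2^*f\|$ for all $f$.

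## II. Continuum and Large-Scale Systems

### A. The Class of Systems

The state $z=(u,v)$, with $u=u(t,x,y)$ and $v=v(t,x,\eta)$, satisfies

$$\begin{aligned}
u_t+\lambda(x,y)u_x&=\int_0^1\big(\sigma(x,y,\zeta)u(t,x,\zeta)+W(x,y,\zeta)v(t,x,\zeta)\big)d\zeta,\\
v_t-\mu(x,\eta)v_x&=\int_0^1\big(\theta(x,\eta,\zeta)u(t,x,\zeta)+\psi(x,\eta,\zeta)v(t,x,\zeta)\big)d\zeta,\\
u(t,0)&=Qv(t,0),\qquad v(t,1)=Ru(t,1)+U(t).
\end{aligned}\tag{2}$$

**Assumption II.1.** The parameters are real and measurable. For some $\kappa\ge1$ we have $\kappa^{-1}\le\lambda,\mu\le\kappa$, the kernels $\sigma,W,\theta,\psi$ have norm at most $\kappa$ in $L^\infty(0,1;L^2([0,1]^2))$, and $Q,R$ have norm at most $\kappa$ in $L^2([0,1]^2)$.

Put $a=1/\mu$, $b=1/\lambda$, and $\phi_\mu(x,\eta)=\int_0^xa(\xi,\eta)d\xi$. The transit time of the label $\eta$ is $\tau_\mu(\eta)=\phi_\mu(1,\eta)$. Define $\phi_\lambda,\tau_\lambda$ likewise from $b$, and set

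$$T_\mu=\int_0^1\operatorname*{ess\,sup}_\eta a(x,\eta)\,dx,\qquad T_\lambda=\int_0^1\operatorname*{ess\,sup}_y b(x,y)\,dx,\qquad T^*=T_\lambda+T_\mu .$$

We use $V=Ru(\cdot,1)+U$ as the input. With $A_{11}=b\sigma$, $A_{12}=bW$, $A_{21}=a\theta$ and $A_{22}=a\psi$, system (2) becomes

$$\begin{aligned}
bu_t+u_x&=A_{11}u+A_{12}v, & u(t,0)&=Qv(t,0),\\
av_t-v_x&=A_{21}u+A_{22}v, & v(t,1)&=V(t).
\end{aligned}\tag{3}$$

### B. Large-Scale Systems

Divide the labels of $u$ into $n$ equal cells and those of $v$ into $m$ equal cells. Let $\Pi$ be the orthogonal projection that averages over cells. We call (2) a *step system* if its parameters are constant on cells in each label. Its restriction to the range of $\Pi$ is an $n+m$ system in the normalization of [1], and every such system arises in this way.

### C. Well-Posedness

Solutions are understood along characteristics.

**Lemma II.2.** *For $z_0\in\mathcal X$ and $V\in L^2_{\rm loc}([0,\infty);H)$, system (3) has a unique solution, continuous in $t$ with values in $\mathcal X$. For $\gamma\ge\gamma_0(\kappa)$,*

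$$\sup_te^{-\gamma t}\|z(t)\|+\sup_x\|e^{-\gamma t}z(\cdot,x)\|_{L^2(0,\infty)}\le C\big(\|z_0\|+\|e^{-\gamma t}V\|_{L^2(0,\infty)}\big).$$

*If $F:\mathcal X\to H$ is bounded, the loop $V=Fz+e$ also has a unique solution, and*

$$\sup_{t\le T}\|z(t)\|\le C(\kappa,\|F\|,T)\big(\|z_0\|+\|e\|_{L^2(0,T)}\big).$$

*Proof.* Replace the right-hand sides of the PDEs by a given source. Integration along characteristics gives $v$ and then $u$ explicitly. Since $\phi_\lambda,\phi_\mu$ are uniformly bi-Lipschitz in $x$, these formulas yield the first estimate, with the weighted $L^2$ norm of the source added on the right. In the weighted $L^2(0,\infty;\mathcal X)$ norm, the source and the input contribute with gains $O(\gamma^{-1})$ and $O(\gamma^{-1/2})$. Both problems are therefore contractions for large $\gamma$. ∎

## III. Finite-Time Stabilization of $\infty+\infty$ Systems

### A. Control Law and Main Result

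We use a law of the same form as in [1]:

$$U(t,\eta)=-\big(Ru(t,1)\big)(\eta)+\int_0^1\!\!\int_0^1\big(K(\xi,\eta,\zeta)u(t,\xi,\zeta)+L(\xi,\eta,\zeta)v(t,\xi,\zeta)\big)d\zeta\,d\xi, \tag{4}$$

with $K,L\in L^2([0,1]^3)$. Equivalently, $V=Fz$ for a real HS operator $F:\mathcal X\to H$.

**Theorem III.1.** *Under Assumption II.1 there exist $K,L\in L^2([0,1]^3)$ and $M>0$ such that every solution of (2), (4) satisfies*

$$\|z(t)\|\le M\|z_0\|\quad(t\ge0),\qquad z(t)=0\quad(t\ge T^*).$$

*For a step system the gain satisfies $F=\Pi F\Pi$, so the same conclusion holds for every $n+m$ system.*

The proof is given in Section V. It uses the HS property only for $\theta$ and $\psi$. The other couplings may be any uniformly bounded, strongly measurable operators.

### B. Optimality of the Settling Time

In this subsection $\lambda$ and $\mu$ are continuous. We call them *noncrossing* if each difference $\lambda(\cdot,y)-\lambda(\cdot,y')$ and $\mu(\cdot,\eta)-\mu(\cdot,\eta')$ vanishes either everywhere or nowhere. In that case $T_\lambda=\max\tau_\lambda$ and $T_\mu=\max\tau_\mu$. Define the sets of slow labels

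$$Y_\epsilon=\{\tau_\lambda>T_\lambda-\epsilon\},\qquad Z_\epsilon=\{\tau_\mu>T_\mu-\epsilon\}.$$

**Theorem III.2.**

1. *Let $\mu$ be nonincreasing in $\eta$. For each $T<T^*$ there are couplings, continuous in $x$ and with $\psi=0$, and an initial state that no $L^2$ control steers to zero at time $T$.*
2. *Let the velocities be noncrossing, and let $Q$ be nonzero in $L^2(Y_\epsilon\times Z_\epsilon)$ for every $\epsilon>0$. Then, whatever $\sigma,W,\theta,\psi$ are, no law (4) has a settling time below $T^*$.*
3. *Let the velocities be noncrossing. There is a residual set of $Q\in L^2([0,1]^2)$ for which, whatever $\sigma,W,\theta,\psi$ are, system (2) is not null controllable in any time below $T^*$.*

Part 1 covers all velocities allowed in [1]. Part 3 contrasts with the finite case [13].

*Proof.* A state that has reached zero can be kept there. It thus suffices to consider $T=T^*-3\epsilon$, with $1/\epsilon$ an integer and $3\epsilon<\min\{T_\lambda,T_\mu\}$. Write $Y=Y_\epsilon$ and $Z=Z_\epsilon$.

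*Part 1.* Here $T_\mu=\tau_\mu(1)$, so $|Z|>0$. By uniform continuity, choose a partition $0=x_0<\dots<x_J=1$, a number $h>0$ smaller than all its gaps, and disjoint label intervals $I_1,\dots,I_J$ such that

$$b(x,y)\ge\max b(x,\cdot)-\epsilon\qquad\text{for }y\in I_j,\ x\in[x_{j-1}-h,x_j]\cap[0,1].$$

Let $c_j\ge0$ be continuous and positive exactly on $(x_j-h,x_j)$. Take $W=\theta=\psi=0$, $R=0$, $u_0=0$, $v_0=1$, and

$$\sigma=\sum_{j<J}c_j(x)\mathbf 1_{I_{j+1}}(y)\mathbf 1_{I_j}(\zeta),\qquad Q=\mathbf 1_{I_1}(y)\mathbf 1_Z(\zeta).$$

For every control, $u(t,0,y)=|Z|$ when $y\in I_1$ and $0<t\le T_\mu-\epsilon$.

For $y\in I_J$ and $x$ near $1$, the value $u(T,x,y)$ is an integral, with positive weight, of boundary values at $x=0$ carried along paths that visit $I_1,\dots,I_J$ in order. Each such path has travel time in $[T_\lambda-2\epsilon,T_\lambda]$. It therefore starts at a time in $[T_\mu-3\epsilon,T_\mu-\epsilon]$, and $u(T,x,y)>0$.

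*Parts 2 and 3.* Suppose that the conclusion fails at time $T$. For $g\in L^2(0,1;H)$, consider the initial states $(0,e^{i\omega\phi_\mu}g)$ as $\omega\to\infty$. They are steered to zero at time $T$ by inputs $V^\omega$ bounded in $L^2$; in Part 3 this follows from Douglas' lemma. In Part 2 we even have $V^\omega\to0$, because the states converge weakly to zero and $F$ is compact.

By Lemma A.1, the system with all $A_{ij}=0$ can then be steered to zero at time $T$ from every state $(0,v_0)$. In Part 2 the zero input does this.

For this uncoupled system take $v_0(x,\eta)=h(\eta)$, with $h\in L^2(Z)$ extended by zero. Let $t\in(T_\mu-2\epsilon,T_\mu-\epsilon)$. Then $v(t,0)=h+h'(t)$ with $h'(t)\in L^2(Z^c)$, and $h'=0$ if the input is zero. A signal leaving $x=0$ at time $t$ with label in $Y$ is still in the domain at time $T$. Hence

$$\mathbf 1_YQ\big(h+h'(t)\big)=0\quad\text{for almost all such }t .$$

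In Part 2 this gives $\mathbf 1_YQ\mathbf 1_Z=0$, a contradiction.

In Part 3 it gives $\operatorname{ran}\mathbf 1_YQ\mathbf 1_Z\subset\operatorname{ran}\mathbf 1_YQ\mathbf 1_{Z^c}$. Thus, for some integer $j$,

$$\|\mathbf 1_ZQ^*f\|\le j\|\mathbf 1_{Z^c}Q^*f\|\qquad\text{for all }f\in L^2(Y). \tag{5}$$

For fixed $j$ and $\epsilon$, the set of $Q$ satisfying (5) is closed. It also has empty interior. Indeed, if $Q_0$ has finite rank, choose $0\ne f\in L^2(Y)$ with $Q_0^*f=0$. Then $Q_0+\delta f(y)\mathbf 1_Z(\zeta)$ violates (5) for every $\delta\neq0$. The complement of these countably many sets is the required residual set. ∎

## IV. Micro-Macro Control of Large-Scale Systems

Consider a continuum system and a sequence of step systems, indexed by $k$, all satisfying Assumption II.1 with the same $\kappa$. Let

$$\varepsilon_k=\|\lambda_k-\lambda\|_\infty+\|\mu_k-\mu\|_\infty+\|Q_k-Q\|_{L^2}+\sum_{c\in\{\sigma,W,\theta,\psi\}}\|c_k-c\|_{L^\infty(0,1;L^2)}.$$

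Let $T_k=T^*+O(\varepsilon_k)$ be the time $T^*$ of the $k$th system, and let $F$ be the continuum gain of Section V. We apply to the $k$th $n+m$ system the law

$$U=-R_ku(t,1)+\Pi F\Pi z(t)+e(t). \tag{6}$$

Its kernels are the cell averages of $K$ and $L$. The term $e$ accounts for errors such as inexact measurements.

**Theorem IV.1.** *Suppose that $\varepsilon_k\to0$. For large $k$, the step systems have gains $F_k$ as in Theorem III.1 with $\delta_k:=\|F_k-F\|_{\rm HS}\to0$. Under (6),*

$$\|z(t)\|\le C\,(C\delta_k)^{\lfloor t/T_k\rfloor}\|z_0\|+C\|e\|_{L^\infty}, \tag{7}$$

*with $C$ independent of $k$.*

*Suppose in addition that $\lambda_k,\mu_k,\theta_k$ are Lipschitz in $x$ with values in $L^\infty,L^\infty,L^2$, uniformly in $k$. Then $\delta_k\le C_\alpha\varepsilon_k^\alpha$ for every $\alpha\in(0,\frac12)$.*

*Proof.* The statements about $\delta_k$ are proved in Appendix B. Since $F_k=\Pi F_k\Pi$, we have $\|\Pi F\Pi-F_k\|\le\delta_k$.

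Regard (6) as the exact law $F_k$ with disturbance $(\Pi F\Pi-F_k)z+e$. The undisturbed solution vanishes at time $T_k$. Lemma II.2 therefore gives

$$\sup_{t\le T_k}\|z(t)\|\le C\big(\|z_0\|+\|e\|_\infty\big),\qquad\|z(T_k)\|\le C\delta_k\|z_0\|+C\|e\|_\infty .$$

Once $C\delta_k\le\frac12$, iteration gives (7). ∎

If Lipschitz parameters are sampled on the grid, then $\varepsilon_k\le C/\min\{n,m\}$. The exponential decay rate in (7) is then at least

$$\frac{\alpha}{T^*}\log\min\{n,m\}-C_\alpha .$$

## V. Construction of the Kernels

We prove Theorem III.1 at the end of this section, after five lemmas.

**Lemma V.1 (Reflection operator).** *For $w\in H$, let $(u,v)$ solve*

$$u_x=(-sb+A_{11})u+A_{12}v,\qquad v_x=(sa-A_{22})v-A_{21}u,\qquad (u,v)(0)=(Qw,w).$$

*If $\gamma\ge\gamma_1(\kappa)$ and $\operatorname{Re}s\ge\gamma$, the map $D(s,x):w\mapsto v(x)$ is invertible. Moreover, $u(x)=\rho(s,x)v(x)$, where $\rho$ is analytic in $s$ and $\|\rho\|\le1+\kappa$.*

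*Proof.* The derivative of $(1+\kappa)^2\|v\|^2-\|u\|^2$ in $x$ is at least

$$\big(2\kappa^{-1}\operatorname{Re}s-C(\kappa)\big)\big(\|u\|^2+\|v\|^2\big),$$

which is nonnegative for large $\gamma$. At $x=0$ the expression is at least $\|w\|^2$. Hence $\|u(x)\|\le(1+\kappa)\|v(x)\|$, and $D(s,x)$ is bounded below uniformly in $x$. As $D$ is norm continuous in $x$ and $D(s,0)=I$, it is invertible by the method of continuity. Analyticity of $\rho$ follows from that of the solution. ∎

**Change of variables.** Fix $\gamma=\max\{\gamma_0,\gamma_1\}$ and replace $(u,v)$ by $(e^{-\gamma t}u,\,e^{-\gamma t-\gamma\phi_\mu}v)$. System (3) keeps its form, with the same $Q$ and with couplings

$$A_{11}-\gamma b,\qquad A_{12}e^{\gamma\phi_\mu},\qquad e^{-\gamma\phi_\mu}A_{21},\qquad e^{-\gamma\phi_\mu}A_{22}e^{\gamma\phi_\mu}.$$

We call these $A_{ij}$ again. They are uniformly bounded, and $A_{21},A_{22}$ are uniformly HS. The change preserves static HS feedbacks and settling times, so it suffices to work in the new variables. By Lemma II.2, square-integrable inputs now give square-integrable solutions.

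We extend solutions by zero to $t<0$ and identify a function of $t$ with its Fourier transform $\int e^{-i\omega t}f(t)dt$. Then

$$\begin{aligned}
u_x&=(-i\omega b+A_{11})u+A_{12}v+bu_0,\\
v_x&=(i\omega a-A_{22})v-A_{21}u-av_0 .
\end{aligned}\tag{8}$$

From now on $D(x)$ and $\rho(x)$ denote the operators of Lemma V.1 in the new variables, at the frequency $\omega$. Thus

$$D_x=(i\omega a-A)D,\qquad A:=A_{22}+A_{21}\rho .$$

Let $\mathcal H_-$ and $\mathcal H_+$ be the subspaces of $L^2(\mathbb R;H)$ supported in $t\le0$ and $t\ge0$. Let $\mathbf 1_-$ be the projection onto $\mathcal H_-$. We call a bounded Fourier multiplier *anticausal* if it preserves $\mathcal H_-$. Since $\rho$ extends boundedly and analytically to the right half-plane, it preserves $\mathcal H_+$. Hence $A^*$ is anticausal.

**Lemma V.2 (Evolution in $x$).** *Let $\mathcal K$ be an $L^2$ space of labels. Let $d(x,\cdot)$ be real, with $\kappa^{-1}\le|d|\le2\kappa$ and with sign independent of $x$. Let $B(\omega,x)$ be uniformly bounded operators on $\mathcal K$, and let $f\in L^2(0,1;\mathcal K)$. Consider*

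$$p_x=(i\omega d+B)p+f(x),\qquad p(x_0)=p^0 .$$

1. *The propagators, forward and backward, are uniformly bounded. Replacing $B$ by $B'$ changes them by at most $C\int\|B-B'\|dx$.*
2. *If $p^0=0$, then $\|p(\cdot,x)\|_{L^2(d\omega)}\le C\|f\|$. Also $p(\omega,x)\to0$ as $|\omega|\to\infty$, uniformly in $x$ and $x_0$.*
3. *Let $B$ be anticausal and let $p^0$ be supported in $t\le r$, where $r\ge0$. Then $p(\cdot,x)$ is supported in $t\le r+|\int_{x_0}^x\bar d\,|$. Here $\bar d(\xi)$ is the essential supremum over labels of $\max\{-d,0\}$ if $x>x_0$, and of $\max\{d,0\}$ if $x<x_0$.*

*Proof.* The equation is equivalent to

$$p(x)=p_0(x)+\int_{x_0}^xe^{i\omega\int_\xi^xd}Bp(\xi)\,d\xi,\qquad p_0(x)=e^{i\omega\int_{x_0}^xd}p^0+\int_{x_0}^xe^{i\omega\int_\xi^xd}f(\xi)\,d\xi .$$

The exponentials are unitary, so Gronwall's inequality gives Part 1 and

$$\|p(\omega,x)\|\le\|p_0(\omega,x)\|+C\Big|\int_{x_0}^x\|p_0(\omega,\xi)\|d\xi\Big|. \tag{9}$$

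For each label, the substitution $t=-\int_\xi^xd$ exhibits the last term of $p_0$ as the Fourier transform of $f/d$, reparametrized. Plancherel's theorem gives the $L^2$ bound. The Riemann–Lebesgue lemma and dominated convergence in the label give decay for fixed $x,x_0$. The decay is uniform because $\|p_0\|=\|\int_{x_0}^xe^{-i\omega\int_0^\xi d}f\,d\xi\|$ is equicontinuous in $(x,x_0)$. Now (9) gives Part 2.

Finally, $e^{i\omega\int_\xi^xd}$ moves the right end of a support by at most $|\int_\xi^x\bar d\,|$, and $B$ does not move it to the right. So $p_0$ and all Picard iterates have the support claimed in Part 3. ∎

Let $E(x,\xi)$ and $E_+(x,\xi)$ be the propagators of $i\omega a-A_{22}$ and $-i\omega b+A_{11}$. By Lemma V.2, $E(x,\xi)$ is anticausal for $x\ge\xi$. Define

$$N(x,\xi)=\int_\xi^xE(x,r)A_{21}(r)E_+(r,\xi)\,dr,\qquad \xi\le x .$$

**Lemma V.3 (Smoothing by opposite velocities).** *The functions $N(x,\xi)$ and $D(x)-E(x,0)$ are bounded in $L^2(d\omega;{\rm HS})$ and tend to zero in HS norm as $|\omega|\to\infty$, uniformly in $x$ and $\xi$.*

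*Proof.* Write $N(x,\xi)=E(x,\xi)P(\xi)$. Then $P(x)=0$ and

$$P_\xi=i\omega(aP+Pb)-A_{22}P-PA_{11}-A_{21}. \tag{10}$$

On HS kernels, $P\mapsto aP+Pb$ is multiplication by $d=a(\xi,\eta)+b(\xi,y)>0$. So Lemma V.2 applies with $\mathcal K=L^2([0,1]^2)$. Variation of constants in both equations of (8), with $z_0=0$, gives

$$D(x)-E(x,0)=-N(x,0)Q-\int_0^xN(x,\xi)A_{12}(\xi)D(\xi)\,d\xi, \tag{11}$$

which proves the remaining claim. ∎

**The reference system.** For $\ell\ge1$ put

$$\nu(x)=e^{\ell(1+x)},\qquad\chi(\omega,x)=\frac{\nu(x)}{\nu(x)-i\omega}.$$

The filter $\chi$ is anticausal, since it is convolution with $\nu e^{\nu t}\mathbf 1_{t<0}$. Define $E_\ell$ and $X$ by

$$\partial_xE_\ell=\big(i\omega a-A_{22}+\chi(A_{22}+A^*)\big)E_\ell,\qquad E_\ell(0)=I,\qquad X=D(1)E_\ell(1)^{-1}. \tag{12}$$

**Lemma V.4 (Accretivity).**

1. *$E_\ell(1)$ is anticausal, and $E_\ell(1)^{-1}$ maps $\mathcal H_-$ to functions supported in $t\le T_\mu$.*
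2. *$X-I\in L^2(d\omega;{\rm HS})$.*
3. *If $\ell$ is large, there is $c>0$ such that $\operatorname{Re}\langle X(\omega)h,h\rangle\ge c\|h\|^2$ for all $\omega$ and $h$.*

*Proof.* Part 1 follows from Lemma V.2, applied forward and backward in $x$.

For Part 2, note that

$$E_\ell(1)-E(1,0)=\int_0^1E(1,x)\,\chi\,(A_{22}+A^*)E_\ell(x)\,dx \tag{13}$$

has HS norm at most $C_\ell/\langle\omega\rangle$. Combine this with Lemma V.3 and $X-I=(D(1)-E_\ell(1))E_\ell(1)^{-1}$.

For Part 3, let $x_\omega$ be the point of $[0,1]$ nearest to $\ell^{-1}\log|\omega|-1$, with $x_\omega=0$ for $\omega=0$. Then

$$|\chi|\le\frac{\nu(x)}{|\omega|}\le e^{-\ell(x_\omega-x)}\quad(x<x_\omega),\qquad|1-\chi|\le\frac{|\omega|}{\nu(x)}\le e^{-\ell(x-x_\omega)}\quad(x>x_\omega).$$

Hence $\int_0^1|\chi-\mathbf 1_{x>x_\omega}|dx\le2/\ell$. Since $|\chi|\le1$, replacing $\chi$ by $\mathbf 1_{x>x_\omega}$ in (12) changes $E_\ell(1)^{-1}$ by $O(1/\ell)$, uniformly in $\omega$.

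After this replacement, the coefficient on $(0,x_\omega)$ is that of $E$. On $(x_\omega,1)$ it is $-(i\omega a-A)^*$, whose propagator is $(G^*)^{-1}$ with $G=D(1)D(x_\omega)^{-1}$. Therefore

$$X=G\,\big[D(x_\omega)E(x_\omega,0)^{-1}\big]\,G^*+O(1/\ell).$$

If $x_\omega=0$, the bracket equals $I$. Otherwise $|\omega|\ge e^\ell$, and by Lemma V.3 the bracket is within $\frac12$ of $I$ once $\ell$ is large. Since $\|G^{-1}\|\le C$ independently of $\ell$ and $\omega$, Part 3 follows. ∎

Fix such an $\ell$. Let $(u^\flat,v^\flat)$ be the solution of (8) that vanishes at $x=0$, and put $J_1z_0=v^\flat(1)$. By Lemma V.2, $J_1:\mathcal X\to L^2(\mathbb R;H)$ is bounded. A solution of (3) with input $V\in\mathcal H_+$ and output $w=v(\cdot,0)$ satisfies

$$V=D(1)w+J_1z_0 . \tag{14}$$

Let $H'=H\times L^2(0,1;H)$, and define $\mathbf N(\omega):H'\to H$ by

$$\mathbf N(h,g)=N(1,0)h+\int_0^1N(1,\xi)g(\xi)\,d\xi .$$

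Lemma V.3 shows that $\mathbf N\in L^2(d\omega;{\rm HS})$.

**Lemma V.5 (The initial-state term).** *There is a bounded operator $J_2:\mathcal X\to L^2(\mathbb R;H')$ such that $J_1z_0=-\mathbf NJ_2z_0$ on $t>0$.*

*Proof.* We have $J_1z_0=-\int_0^1E(1,x)(av_0+A_{21}u^\flat)dx$. By Lemma V.2, the term containing $v_0$ lies in $\mathcal H_-$.

Let $u^-$ solve $u^-_x=-i\omega bu^--bu_0$ with $u^-(1)=0$. By the same lemma, $u^-(\cdot,x)\in\mathcal H_-$. As $E(1,x)$ is anticausal, we may replace $u^\flat$ by $u^e=u^\flat+u^-$ without changing $J_1z_0$ on $t>0$. Now

$$u^e_x=(-i\omega b+A_{11})u^e+g,\qquad g=A_{12}v^\flat-A_{11}u^-,\qquad u^e(0)=u^-(0).$$

Hence $\int_0^1E(1,x)A_{21}u^e\,dx=\mathbf N(u^-(0),g)$. Take $J_2z_0=(u^-(0),g)$, which is bounded by Lemma V.2. ∎

### Proof of Theorem III.1

Call $V\in\mathcal H_+$ *admissible for $z_0$* if the resulting output satisfies $E_\ell(1)w\in\mathcal H_-$.

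*Step 1: there is exactly one admissible input.* The Wiener–Hopf operator $\mathsf T=\mathbf 1_-X|_{\mathcal H_-}$ is boundedly invertible, by Lemma V.4 and the Lax–Milgram theorem. If $V$ is admissible and $f=E_\ell(1)w$, then (14) reads $V=Xf+J_1z_0$. Applying $\mathbf 1_-$ gives

$$f=-\mathsf T^{-1}\mathbf 1_-J_1z_0,\qquad V=Xf+J_1z_0 . \tag{15}$$

Conversely, (15) defines some $V\in\mathcal H_+$. By (14), its output is $w=D(1)^{-1}Xf=E_\ell(1)^{-1}f$, so $V$ is admissible. All operators involved commute with complex conjugation in the time domain, so $V$ is real for real $z_0$.

*Step 2: the initial value of this input is an HS function of $z_0$.* On $t>0$ we have $f=0$, so Lemma V.5 gives

$$V=(X-I)f-\mathbf NJ_2z_0\qquad(t>0).$$

The right-hand side is integrable in $\omega$, by the Cauchy–Schwarz inequality. Thus $V$ is continuous on $[0,\infty)$, and we define $Fz_0=V(0)$.

Define $\Gamma_1:H\to L^2(\mathbb R;H)$ and $\Gamma_2:H\to L^2(\mathbb R;H')$ by

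$$(\Gamma_1h)(\omega)=(X(\omega)-I)^*h,\qquad(\Gamma_2h)(\omega)=\mathbf N(\omega)^*h .$$

Both are HS operators. Fourier inversion at $t=0$ and (15) give

$$F^*=-J_1^*q-J_2^*\Gamma_2,\qquad q:=(\mathsf T^*)^{-1}\mathbf 1_-\Gamma_1 . \tag{16}$$

Hence $F$ is HS.

*Step 3: the input is generated by the feedback $F$.* Let $r>0$ and restart the trajectory from $z(r)$. The new output is $w(r+\cdot)-\mathbf 1_-w(r+\cdot)$. The multiplier $E_\ell(1)$ maps the first term to $f(r+\cdot)\in\mathcal H_-$. It maps the second term into $\mathcal H_-$ because it is anticausal.

So the restriction of $V(r+\cdot)$ to $t>0$ is the admissible input for $z(r)$. Step 2 now gives $V(r)=Fz(r)$. By Lemma II.2, the selected trajectory is the unique closed-loop solution.

*Step 4: extinction.* By Lemma V.4, $w=E_\ell(1)^{-1}f$ is supported in $t\le T_\mu$. So is the boundary value $z(\cdot,0)=(Qw,w)$. Apply Part 3 of Lemma V.2 to (8), with $d=(-b,a)$. It shows that each $z(\cdot,x)$ is supported in $t\le T_\mu+T_\lambda$. By continuity in $t$, we get $z(t)=0$ for $t\ge T^*$. Lemma II.2 supplies $M$.

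*Step systems.* Every operator in the construction commutes with $\Pi$. On $\ker\Pi$ the couplings $A_{21},A_{22}$ vanish, so there $X=I$, $\mathbf N=0$ and $F=0$. Hence $F=\Pi F\Pi$. ∎

## VI. Examples

### A. Illustration of Theorems III.1 and III.2

The first example of [1] has $\lambda=1$, $\mu=2-\eta$ and $Q=(y+\frac12)\zeta$, so $T^*=2$. Theorem III.1 gives extinction at time $2$. By Part 2 of Theorem III.2, no law (4) does better. Both statements remain true if the coupling $\psi=\eta-\zeta$ of [1] is replaced by $\psi\equiv1$, for which (1) fails.

### B. Sharpness of the Rate in Theorem IV.1

Let $\lambda=\mu=1$ and $Q\equiv1$, with all other couplings zero. Then $F=0$ and $T^*=2$. Perturb only $\theta$, to the small constant $\varepsilon>0$. The closed loop has a label-independent solution proportional to $e^{-rt}$ whenever

$$\varepsilon\,\frac{e^{2r}-1}{2r}=1 .$$

The positive root satisfies $r\sim\log(1/\varepsilon)/T^*$ as $\varepsilon\to0$. So the decay rate in Theorem IV.1 has the correct order in $\varepsilon_k$, and its constant is optimal up to a factor of two.

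## VII. Conclusions and Discussion

Every $\infty+\infty$ system with velocities bounded above and below and with square-integrable couplings can be stabilized in time $T^*$ by a static integral feedback. The same gains give approximating $n+m$ systems decay rates that grow without bound.

We have not determined the least settling time of every individual system. It can be smaller than $T^*$ when $Q$ vanishes on the slowest labels, and we make no optimality claim when the actuated velocities cross. For finite systems, even the minimal open-loop time depends delicately on the couplings [14]. Also, our kernels are only shown to be square integrable, whereas those of [1] are essentially bounded in $\xi$ under the stronger hypotheses made there. Efficient numerical evaluation of (16) remains to be studied.

## Appendix

### A. High-Frequency Limit

Here we use the original variables of (3).

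**Lemma A.1.** *Let the velocities be continuous and noncrossing. There is a bounded, boundedly invertible operator family $G_2(x)$ on $H$ with the following property. Suppose that the states $(0,e^{i\omega\phi_\mu}g)$ are steered to zero at time $T$ by inputs $V^\omega$ bounded in $L^2(0,T;H)$ as $\omega\to\infty$. Then the system with all $A_{ij}=0$ and the same $Q$ can be steered from $(0,G_2^{-1}g)$ to zero at time $T$. If $V^\omega\to0$, the zero input does this.*

*Proof.* Put $\vartheta_1=-\phi_\lambda$ and $\vartheta_2=\phi_\mu$. The function

$$z^\omega=\big(e^{-i\omega(t+\vartheta_1)}u,\ e^{-i\omega(t+\vartheta_2)}v\big)$$

solves (3) with initial state $(0,g)$, the same $Q$, input $e^{-i\omega(t+\tau_\mu)}V^\omega$, and kernels

$$A^\omega_{ij}(x,\eta,\zeta)=A_{ij}(x,\eta,\zeta)\,e^{i\omega(\vartheta_j(x,\zeta)-\vartheta_i(x,\eta))}.$$

If $i=j$ and the two labels have identical velocities, the phase is zero. Otherwise its $x$-derivative never vanishes. Let $A^\infty$ agree with $(A_{ij})$ in the first case and be zero in the second. By Lemma II.2, along a subsequence $z^\omega$ and its input converge weakly in $L^2$, to $z^\infty$ and $V^\infty$ say.

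We claim that $(A^\omega-A^\infty)z^\omega\rightharpoonup0$. Fix a test function $\varphi\in L^2(0,T;\mathcal X)$. Let $p^\omega$ be the integral of $(A^\omega-A^\infty)^*\varphi$ along the forward characteristic, up to its exit from $(0,T)\times(0,1)$.

The Riemann–Lebesgue lemma, applied for each pair of labels, gives $p^\omega\to0$ almost everywhere. The same integral with $|A_{ij}|$ and $|\varphi|$ is a square-integrable majorant. Thus $p^\omega\to0$ in $L^2$, both in the rectangle and on its initial and inflow sides.

Integration by parts along characteristics writes $\langle(A^\omega-A^\infty)z^\omega,\varphi\rangle$ as the pairing of $p^\omega$ with $A^\omega z^\omega$ and with the initial and inflow values of $z^\omega$. These are bounded in $L^2$, which proves the claim.

Passing to weak limits in the formulas along characteristics, $z^\infty$ solves (3) with couplings $A^\infty$ and input $V^\infty$, and $z^\infty(T)=0$. Now define

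$$G_1'=A_{11}^\infty G_1,\qquad G_2'=-A_{22}^\infty G_2,\qquad G_1(0)=G_2(0)=I .$$

These operators mix only labels with identical velocities, so they commute with the velocities at every point. Hence $(G_1^{-1}u^\infty,G_2^{-1}v^\infty)$ solves the uncoupled system with the same $Q$ and with input $G_2(1)^{-1}V^\infty$. ∎

### B. Convergence of the Kernels

We prove the assertions about $\delta_k$ in Theorem IV.1. All systems are transformed as in Section V, with the $\gamma$ and $\ell$ of the continuum. The changes of variables differ by $O(\varepsilon_k)$, so it suffices to compare the transformed gains. Write $\varepsilon=\varepsilon_k$, and let $\Delta$ denote the difference between a quantity for the $k$th system and for the continuum.

*Step 1: bounded frequencies.* The coefficients of (8) differ by $O(\varepsilon\langle\omega\rangle)$. By variation of constants, so do $E$, $E_+$, $D^{\pm1}$, $\rho$ and $E_\ell^{\pm1}$. The definition of $N$, together with (11) and (13), then gives

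$$\|\Delta\mathbf N(\omega)\|_{\rm HS}+\|\Delta X(\omega)\|_{\rm HS}\le C\varepsilon\langle\omega\rangle. \tag{17}$$

In the notation of Lemma V.2, the difference of two solutions has source $(i\omega\Delta d+\Delta B)p+\Delta f$. Applying this to $(u^\flat,v^\flat)$ and $u^-$ gives $\|\langle\omega\rangle^{-1}\Delta J_i\|\le C\varepsilon$ for $i=1,2$. Since also $\|\Delta J_i\|\le C$, Hölder's inequality yields

$$\|\langle\omega\rangle^{-\alpha}\Delta J_i\|\le C\varepsilon^\alpha,\qquad0\le\alpha\le1. \tag{18}$$

In particular, $\Delta J_i^*\to0$ strongly.

*Step 2: high frequencies.* Consider the term $p_0$ of Lemma V.2 for equation (10). Up to a unimodular factor, it is the Fourier transform of $A_{21}/d$, restricted to $(\xi,x)$ and reparametrized by $t=\int_0^rd$.

These functions of $(t,\eta,y)$ have a common compact support. They depend continuously in $L^2$ on $(k,x,\xi)\in(\mathbb N\cup\{\infty\})\times[0,1]^2$. Indeed, $A_{21}/d$ converges in $L^2$ and can be approximated by continuous functions, while the reparametrizations are uniformly bi-Lipschitz and converge uniformly.

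The family is therefore compact in $L^2$. So the $L^2$ and $L^\infty$ norms of its Fourier transforms on $|\omega|>\Omega$ tend to zero uniformly as $\Omega\to\infty$. By (9), (11) and (13), the same holds for $\mathbf N_k$ and $X_k-I$. Together with (17), this gives

$$\Delta\mathbf N\to0,\qquad\Delta X\to0\qquad\text{in }L^2(d\omega;{\rm HS})\cap L^\infty(d\omega;{\rm HS}). \tag{19}$$

In particular, $\operatorname{Re}X_k\ge c/2$ for large $k$. Thus $F_k$ is defined by (16), and $\|\mathsf T_k^{-1}\|\le2/c$.

*Step 3: the gains.* From (16),

$$\Delta q=(\mathsf T_k^*)^{-1}\mathbf 1_-\big(\Delta\Gamma_1-\Delta X^*q\big),$$

$$\Delta F^*=-J_{1,k}^*\Delta q-J_{2,k}^*\Delta\Gamma_2-\Delta J_1^*q-\Delta J_2^*\Gamma_2 . \tag{20}$$

The first two terms of (20) tend to zero in HS norm by (19). The last two do so because a bounded, strongly null sequence composed with a fixed HS operator is HS-null. Hence $\delta_k\to0$.

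*Step 4: the Lipschitz case.* Here $A_{21}/d$ is uniformly Lipschitz in $x$ with values in HS. Integration by parts in $p_0$, followed by (9), gives $\|P\|_{\rm HS}+\|P_k\|_{\rm HS}\le C/\langle\omega\rangle$.

The equation for $\Delta P$ obtained from (10) then has a source of size $O(\varepsilon)$, so $\|\Delta P\|_{\rm HS}\le C\varepsilon$. Every term of $\mathbf N$ and of $X-I$ contains a factor $P$ or $\chi$, and both are $O(1/\langle\omega\rangle)$. Consequently

$$\|\Delta\mathbf N(\omega)\|_{\rm HS}+\|\Delta X(\omega)\|_{\rm HS}\le C\min\{\varepsilon,\langle\omega\rangle^{-1}\}.$$

The first two terms of (20) are therefore $O(\varepsilon^{1/2})$.

Let $0<\alpha<\frac12$. The operators $\langle\omega\rangle^\alpha\Gamma_1$ and $\langle\omega\rangle^\alpha\Gamma_2$ are HS. Moreover,

$$q=\mathbf 1_-\big(\Gamma_1-(X-I)^*q\big),\qquad X-I=O(1/\langle\omega\rangle).$$

Multiplication by the indicator of a half-line is bounded on the Sobolev space $H^\alpha(\mathbb R)$ for $0\le\alpha<\frac12$ [18]. Hence $\langle\omega\rangle^\alpha q$ is HS as well. By (18), the last two terms of (20) are $O(\varepsilon^\alpha)$. ∎
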